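\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Inadmissibility of the usual confidence intervals\\
for three or more regression coefficients:\\
The Stein phenomenon under coefficient-wise coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of the $t$-intervals reported for the coefficients of a Gaussian linear regression is known to be admissible. We show that three or more of them, taken together, are not. We construct intervals such that every one of them covers its own coefficient with exactly the nominal probability, for all parameter values, while their total length is strictly smaller than that of the $t$-intervals for every data set. This works for any design, confidence level and number of residual degrees of freedom. The threshold is sharp: a family of linear contrasts permits such an improvement if and only if it spans at least three dimensions. For many weakly correlated coefficients, we also show that uniform dominance is compatible with attaining Pratt's bound on average length. For sparse coefficient vectors at the 95\% level, the limiting saving is 15\%, and no valid procedure can save more.
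\end{abstract}

\section{Introduction and overview}\label{S1}

A regression analysis usually ends with a list of $t$-intervals, one for each coefficient of interest. \citet{LK17}, extending \citet{KGL10}, proved that no entry of this list can be improved: a competitor that has the same minimal coverage probability and is never longer must coincide with the $t$-interval. They concluded that valid intervals based on model selection or shrinkage cannot be uniformly shorter than the standard one. But shrinkage is mostly used when many coefficients are of interest at once. We therefore ask whether the \emph{list} can be improved, with every entry keeping its own coverage guarantee. We show that it can, as soon as three coefficients are listed.

For point estimation, the analogous fact is the Stein phenomenon \citep{Ste56,JS61}. With known variance, it extends to a single confidence region for the whole mean vector; see \citet{Bro66}, \citet{Jos67,Jos69}, \citet{HC82} and \citet{TB97}. Those regions do not yield shorter intervals for individual coefficients. For individual intervals, admissibility is commonly taken to mean that frequentist coverage leaves no room for uniform gains; cf.\ \citet[Section 5.1]{CH12} and \citet{ML12}. Accordingly, empirical Bayes intervals relax the requirement to coverage on average over a prior or over the coefficients \citep{Mor83,AKP22,Xie26}.

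The closest earlier work keeps exact coverage and relaxes the length criterion instead. \citet{Pra61,Pra63} inverted biased tests to minimize expected length under a prior. \citet{YH18} and \citet{HY19} estimated a normal prior from the other coefficients, and obtained exact intervals that are asymptotically optimal when the coefficients are drawn from such a prior. These intervals come with no uniform guarantee on length. We use the same kind of biased test. We also borrow from \citet{TB97} the idea of letting the amount of shrinkage depend on the value being tested.

We obtain three results, all with unknown variance. First, if the contrasts of interest span at least three dimensions, then explicit intervals of James--Stein type have exact individual coverage and smaller total length than the $t$-intervals (Theorem~\ref{t1}). The comparison holds for every data set, and not merely in expectation. The reason is that the expression in Stein's unbiased risk estimate reappears, to leading order, as the \emph{observed} change in total length. Second, if the contrasts span at most two dimensions, then not even the expected total length can be reduced, however many contrasts there are (Theorem~\ref{t2}). Third, we determine how much can be saved (Theorem~\ref{t4}). With many weakly correlated coefficients, one procedure beats the $t$-intervals for every data set and asymptotically matches an oracle who knows the distribution of the coefficients, normal or not. To our knowledge, no uniform improvement in total length under coefficient-wise coverage was known before, even for known variance.

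These findings delimit what admissibility implies for inference after shrinkage. Any given interval must sometimes be longer than the $t$-interval. Yet this cost can always be outweighed by savings on the other intervals in the same analysis, with no loss of coverage for any coefficient.

Section~\ref{S2} states the results, and Sections~\ref{S3}--\ref{S5} prove the three main theorems. Some computations are deferred to Appendices~\ref{AA}--\ref{AC}.

\section{Main results}\label{S2}

\subsection{The location-scale model}\label{S2.1}

Let $d,m,p\geq1$ and $\alpha\in(0,1)$. We observe independent $x\sim N(\mu,\sigma^2I_d)$ and $s\sim\sigma^2\chi^2_m$, with $\mu\in\R^d$ and $\sigma^2>0$ unknown, and we put $\hat\sigma^2=s/m$. The targets are $\theta_j=u_j'\mu$, $j=1,\dots,p$, where the $u_j$ are given unit vectors. Write $r$ for the dimension of their span and $\hat\theta_j=u_j'x$.

As in \citet{Jos69}, a confidence procedure for $\theta_j$ is a measurable function $\phi_j(x,s,\theta)\in[0,1]$, the probability of including $\theta$. Sets are identified with their indicators. The length of $\phi_j$ is $|\phi_j|=\int\phi_j(x,s,\theta)\,d\theta$. We call $\phi_j$ \emph{valid} if $E_{\mu,\sigma^2}[\phi_j(x,s,\theta_j)]\geq1-\alpha$ for all $(\mu,\sigma^2)$. The standard interval is
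$$C_j^0=[\hat\theta_j-k\hat\sigma,\ \hat\theta_j+k\hat\sigma],$$
where $k$ is the $(1-\alpha/2)$-quantile of the $t_m$-distribution. Lengths are added with fixed positive weights $\omega_j$, scaled so that the smallest equals one.

For $t\in\R$, define $h(t)$ by requiring that
$$I(t)=[t-h(t),\ t+h(t)]$$
have probability $1-\alpha$ under the $t_m$-distribution. Thus $h(0)=k$. For a candidate value $\theta$ of $\theta_j$, set
\begin{equation}\label{xi}
T=\frac{\theta-\hat\theta_j}{\hat\sigma},\qquad
\tilde\sigma^2=\frac{s+(\theta-\hat\theta_j)^2}{m+k^2},\qquad
\xi=\frac{x+(\theta-\hat\theta_j)u_j}{\tilde\sigma}.
\end{equation}
So $\xi$ is the standardized estimate of $\mu$ under the hypothesis $\theta_j=\theta$. Each measurable function $\psi_j:\R^d\to\R$, which we call a \emph{shift rule}, defines the set
\begin{equation}\label{set}
C_j=\big\{\theta:\ |T+\psi_j(\xi)|\leq h(\psi_j(\xi))\big\}.
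\end{equation}
The rule $\psi_j=0$ gives $C_j^0$. The next lemma is the classical construction of similar tests by conditioning on a statistic that is sufficient under the hypothesis.

\begin{lemma}\label{exact}
For every shift rule, $P_{\mu,\sigma^2}(\theta_j\in C_j)=1-\alpha$ for all $(\mu,\sigma^2)$.
\end{lemma}

\begin{proof}
Write $s=\|e_0\|^2$ with $e_0\sim N(0,\sigma^2I_m)$, take $\theta=\theta_j$, and let $e=(\theta_j-\hat\theta_j,e_0)\in\R^{m+1}$. The joint law of $e$ and $\tilde x=x+(\theta_j-\hat\theta_j)u_j$ is invariant under rotations of $e$. Hence $e/\|e\|$ is uniform on the sphere and independent of $(\tilde x,\|e\|)$. It follows that $T$ is $t_m$-distributed and independent of $\xi$. Now condition on $\xi$.
\end{proof}

Let $B$ be the Moore--Penrose inverse of $\sum_j\omega_ju_ju_j'$. For $a,b>0$, consider the rule
\begin{equation}\label{JS}
\psi_j(\xi)=\frac{a\,u_j'B\xi}{b+\xi'B\xi}.
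\end{equation}
For example, if the targets are the coordinates of $\mu$ and the weights are equal, the shift is $a\tilde\sigma\theta/(b\tilde\sigma^2+\theta^2+\sum_{i\neq j}x_i^2)$.

\begin{theorem}\label{t1}
Suppose that $r\geq3$ and that
$$0<a<a_*:=\frac{2(r-2)(m+k^2)}{m+3}.$$
For all sufficiently large $b$, the sets given by \eqref{set} and \eqref{JS} are compact intervals, each with coverage probability exactly $1-\alpha$, and
\begin{equation}\label{t1.1}
\sum_{j=1}^p\omega_j|C_j|\ \leq\ \sum_{j=1}^p\omega_j|C_j^0|
-\frac{(r-2)\,k\,a\,(1-a/a_*)\,\hat\sigma}{b+x'Bx/\hat\sigma^2}
\end{equation}
for every $(x,s)\in\R^d\times(0,\infty)$. If instead $a>a_*$, then for all large $b$ the total length exceeds the standard one whenever $x'Bx/\hat\sigma^2$ is large enough.
\end{theorem}

The condition $a/(m+k^2)<2(r-2)/(m+3)$ is precisely the range of James and Stein for $r$ means and $m+1$ degrees of freedom. Here $m+1$ is the number of residual degrees of freedom under the hypothesis being tested.

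\begin{theorem}\label{t2}
Suppose that $r\leq2$. Let $\phi_1,\dots,\phi_p$ be valid procedures such that
\begin{equation}\label{t2.1}
\sum_{j=1}^p\omega_jE_{\mu,\sigma^2}|\phi_j|\ \leq\ \sum_{j=1}^p\omega_jE_{\mu,\sigma^2}|C_j^0|
\qquad\text{for all }(\mu,\sigma^2).
\end{equation}
Then each $\phi_j$ equals the indicator of $C_j^0$ almost everywhere.
\end{theorem}

\begin{remark}
The dichotomy is the same whether lengths are compared pointwise or in expectation, since Theorem~\ref{t1} uses the first comparison and Theorem~\ref{t2} the second. For $p=1$, Theorem~\ref{t2} contains the one-coefficient result of \citet{LK17}, with unconditional in place of conditional expected length; cf.\ their Remark~3.5.
\end{remark}

\subsection{The linear regression model}\label{S2.2}

Let $Y=Z\beta+\varepsilon$, where $Z$ is a known $n\times d$ matrix of rank $d<n$ and $\varepsilon\sim N(0,\sigma^2I_n)$. The targets are $l_1'\beta,\dots,l_p'\beta$ for nonzero $l_j\in\R^d$. Procedures may depend on all of $Y$.

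\begin{theorem}\label{t3}
Fix any $\alpha\in(0,1)$ and any positive weights.
\begin{enumerate}
\item[(i)] If the $l_j$ span at least three dimensions, then there are intervals for the $l_j'\beta$, each with coverage probability exactly $1-\alpha$, whose total weighted length is strictly smaller than that of the $t$-intervals for every $Y$ outside the column space of $Z$. Coverage remains exact under every spherically symmetric law of $\varepsilon$ with $P(\varepsilon=0)=0$.
\item[(ii)] Otherwise, valid procedures whose expected total weighted length never exceeds that of the $t$-intervals coincide with them almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hat\beta$ be the least squares estimator, and set $x=(Z'Z)^{1/2}\hat\beta$, $\mu=(Z'Z)^{1/2}\beta$, $s=\|Y-Z\hat\beta\|^2$ and $m=n-d$. With $c_j=\|(Z'Z)^{-1/2}l_j\|$ and $u_j=(Z'Z)^{-1/2}l_j/c_j$, we have $l_j'\beta=c_j\theta_j$. Absorb the $c_j$ into the weights. Part (i) follows from Theorem~\ref{t1}, because the proof of Lemma~\ref{exact} uses only spherical symmetry. For (ii), apply Theorem~\ref{t2} to the conditional means of the procedures given the sufficient statistic $(x,s)$. A $[0,1]$-valued variable whose conditional mean is $\{0,1\}$-valued equals that mean almost surely.
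\end{proof}

For instance, the $t$-intervals for all pairwise differences in a one-way layout can be improved if and only if there are at least four groups. Also, using level $1-\alpha/p$ in (i) gives simultaneous intervals that keep the Bonferroni guarantee and have smaller total length than the Bonferroni intervals.

\subsection{The size of the saving}\label{S2.3}

The saving guaranteed by \eqref{t1.1} is small. To describe what is possible, write $\sn$ for the standard normal density, $z=\Phi^{-1}(1-\alpha/2)$, and $I_\infty(t)$ for the analogue of $I(t)$ under the standard normal law. For a distribution $G$ on $\R$, let $f_G$ be the density of $G*N(0,1)$, and set
$$J_G(\theta,t)=\int_{\theta+I_\infty(t)}f_G(y)\,dy,\qquad
L(G)=\int\inf_{t\in\R}J_G(\theta,t)\,d\theta.$$
The choice $t=0$ shows that $L(G)\leq2z$. For the point mass at zero,
$$L(\delta_0)=2\{(1-\alpha)z_1+\sn(z_1)\},\qquad z_1=\Phi^{-1}(1-\alpha).$$
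When $\alpha=0.05$, this is $3.33$, as against $2z=3.92$. The following bound is due to \citet{Pra61,Pra63}; the short proof is recalled in Appendix~\ref{AC}.

\begin{proposition}\label{lower}
Every valid procedure satisfies $E_{\mu,\sigma^2}|\phi_j|\geq\sigma L(\delta_0)$ at every $(\mu,\sigma^2)$. If the targets are the coordinates of $\mu$ and the $\theta_i/\sigma$ are drawn independently from $G$, then the prior expected length of $\phi_j$ is at least $\sigma L(G)$.
\end{proposition}

Now consider a sequence of models as in Section~\ref{S2.1}, indexed by the number $p$ of targets, with equal weights and with
\begin{equation}\label{weak}
\zeta_p:=\frac1m+\max_j\frac1p\sum_{i=1}^p|u_i'u_j|\ \longrightarrow\ 0 .
\end{equation}
This holds if $m\to\infty$ and the largest eigenvalue of the correlation matrix of the $\hat\theta_j$ is $o(p)$. Let $G_p$ be the empirical distribution of $\theta_1/\sigma,\dots,\theta_p/\sigma$.

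\begin{theorem}\label{t4}
Under \eqref{weak}, there are two sequences of procedures of the form \eqref{set}, the first consisting of compact intervals and the second of compact sets, with the following properties for all large $p$.
\begin{enumerate}
\item[(i)] Each $C_j$ has coverage probability exactly $1-\alpha$ at all $(\mu,\sigma^2)$.
\item[(ii)] $\sum_j|C_j|<\sum_j|C_j^0|$ for every $(x,s)$.
\end{enumerate}
Moreover, take any sequence of parameters such that $G_p$ converges weakly to a distribution $G$ and $\sup_p\int\log(1+\theta^2)\,dG_p(\theta)<\infty$. Then
\begin{equation}\label{t4.1}
\limsup_{p\to\infty}\ \frac1{p\sigma}\sum_{j=1}^pE_{\mu,\sigma^2}|C_j|\ \leq\ L(G).
\end{equation}
This holds for the second sequence whatever $G$ is, and for the first whenever $f_G$ is log-concave. The procedures do not depend on $G$.
\end{theorem}

\begin{remark}
If only $o(p)$ of the targets are nonzero, then $G=\delta_0$. Under the moment condition, the intervals of Theorem~\ref{t4} are then asymptotically shortest among \emph{all} valid procedures, by Proposition~\ref{lower}. If the targets are the coordinates of $\mu$, drawn independently from any $G$ with a finite logarithmic moment, then the second sequence is asymptotically optimal in the empirical Bayes sense, as in the compound decision theory of \citet{Rob51}. (Apply \eqref{t4.1} to almost every draw, and use (ii) for dominated convergence.)
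\end{remark}

\begin{remark}
The construction behind Theorem~\ref{t4} is meant to show attainability. Its tuning constants change very slowly with $p$, and we do not propose it for routine use. Nor do we claim that the improved intervals are themselves admissible.
\end{remark}

\section{Proof of Theorem~\ref{t1}}\label{S3}

We first record some properties of $h$. Let $f_m$ denote the $t_m$-density. By the implicit function theorem, $h$ is smooth and even, with
\begin{equation}\label{hprime}
h'(t)=\frac{f_m(h(t)-t)-f_m(h(t)+t)}{f_m(h(t)-t)+f_m(h(t)+t)},\qquad
h''(0)=\frac{k(m+1)}{m+k^2}.
\end{equation}
So $|h'|<1$, and both endpoints of $I(t)$ are increasing and $2$-Lipschitz in $t$. As $m\to\infty$, $f_m$ converges locally uniformly with all its derivatives, and hence so does $h$. In particular, the derivatives of $h$ are bounded on compact sets uniformly in $m$. Also, $k$ lies between $z$ and its value for $m=1$.

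Put $v=x/\hat\sigma$. As a function of $T$, the vector in \eqref{xi} is
\begin{equation}\label{xiT}
\xi(T)=\frac{v+Tu_j}{\gamma(T)},\qquad
\gamma(T)=\Big(\frac{m+T^2}{m+k^2}\Big)^{1/2},
\end{equation}
and $\gamma(\pm k)=1$. Since $h(t)\leq k+|t|$,
\begin{equation}\label{range}
\theta\in C_j\quad\Longrightarrow\quad|T|\leq k+2\sup|\psi_j|.
\end{equation}

The core of the proof is the following expansion, which is uniform in the data and is proved in Appendix~\ref{AA}.

\begin{proposition}\label{expand}
For each $a>0$ there are constants $b_0$ and $C$, depending only on $\alpha$ and $a$, with the following property. Let $b\geq b_0$, and put $Q=v'Bv$, $D=b+Q$, $q_j=u_j'Bu_j$ and $w_j=u_j'Bv$. Then the set $C_j$ given by \eqref{JS} is a compact interval, and
\begin{equation}\label{exp1}
\frac{|C_j|}{\hat\sigma}-2k
=-2ka\Big(\frac{q_j}D-\frac{2w_j^2}{D^2}\Big)
+\frac{ka^2w_j^2}{D^2}\cdot\frac{m+3-4b/D}{m+k^2}+\rho_j
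\end{equation}
with $|\rho_j|\leq CD^{-3/2}$.
\end{proposition}

The choice of $B$ gives $\sum_j\omega_jq_j=r$ and $\sum_j\omega_jw_j^2=Q$. Summing \eqref{exp1}, we find
\begin{equation}\label{sum}
\sum_j\omega_j\frac{|C_j^0|-|C_j|}{\hat\sigma}
=\frac{ka}D\Big[2r-\frac{4Q}D-\frac{aQ}D\cdot\frac{m+3-4b/D}{m+k^2}\Big]-\sum_j\omega_j\rho_j .
\end{equation}
Because $Q\leq D$, the bracket is at least
\begin{equation}\label{bracket}
2(r-2)-a\,\frac{m+3}{m+k^2}=2(r-2)(1-a/a_*).
\end{equation}
The remainder is at most $Cb^{-1/2}D^{-1}\sum_j\omega_j$ in absolute value. This proves \eqref{t1.1} for large $b$. As $Q\to\infty$, the bracket tends to \eqref{bracket}, which is negative if $a>a_*$. This proves the last claim. Coverage is exact by Lemma~\ref{exact}. \qed

\section{Proof of Theorem~\ref{t2}}\label{S4}

We use the limiting Bayes method of \citet{Bly51}, with an error bound in terms of Fisher information as in \citet{BH82}. Length is averaged at one value of $\sigma^2$ and coverage at another, a device akin to the least favorable distributions of \citet{LS48}. Each target receives its own prior for coverage.

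Let $c=k^2/m$, let $\chi$ be the $\chi^2_m$-density, and write $\Delta=\theta-\hat\theta_j$. The indicator $\phi_j^0$ of $C_j^0$ equals one exactly when
$$H:=e^{-cs/2}-e^{-\Delta^2/2}\leq0 .$$
Hence $(\phi_j-\phi_j^0)H=|\phi_j-\phi_j^0|\,|H|$.

Let $S$ be the span of the $u_j$, and let $g$ be a positive, integrable, Lipschitz function on $S$ with $\|\nabla g\|\leq g$. Regard $g$ as a finite measure on $\R^d$, and let $M$ be the density of $g*N(0,I_d)$. Then $M(x)=M_S(x_S)\,\sn_\perp(x_\perp)$, where $M_S$ is the convolution of $g$ with the standard normal density on $S$, and $\sn_\perp$ is the standard normal density on $S^\perp$. All integrals below without a stated measure are with respect to $d\Delta\,dx\,ds$.

\emph{Length.} Take $\sigma^2=1/(1+c)$ and integrate \eqref{t2.1} over $\mu\sim g*N(0,(1-\sigma^2)I_d)$. Then $x$ has density $M$, and $s$ has density proportional to $e^{-cs/2}\chi(s)$. So
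\begin{equation}\label{len}
\sum_j\omega_j\int(\phi_j-\phi_j^0)\,e^{-cs/2}M(x)\chi(s)\ \leq\ 0,
\end{equation}
and all terms are finite.

\emph{Coverage.} Take $\sigma^2=1$ and $\mu\sim g*N(0,u_ju_j')$. At $\theta=\theta_j$, the variable $\Delta$ is standard normal and independent of $x+\Delta u_j$, which has density $M$. Validity therefore gives
\begin{equation}\label{cov}
\int(\phi_j-\phi_j^0)\,e^{-\Delta^2/2}M(x+\Delta u_j)\chi(s)\ \geq\ 0 .
\end{equation}

Put $\epsilon_j=|M(x+\Delta u_j)/M(x)-1|$. Subtracting the weighted sum of \eqref{cov} from \eqref{len} yields
$$W:=\sum_j\omega_j\int|\phi_j-\phi_j^0|\,|H|\,M\chi
\ \leq\ \sum_j\omega_j\int|\phi_j-\phi_j^0|\,e^{-\Delta^2/2}\epsilon_j\,M\chi<\infty .$$
Subtract $W/2$ from both sides and use $|\phi_j-\phi_j^0|\leq1$. This gives
\begin{equation}\label{half}
\frac W2\leq\sum_j\omega_j\iint e^{-\Delta^2/2}\epsilon_jM(x)\,
P\big(|e^{(\Delta^2-cs)/2}-1|<2\epsilon_j\big)\,d\Delta\,dx,
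\end{equation}
where the probability refers to $s\sim\chi^2_m$.

If $\epsilon_j\leq1/4$, the event in \eqref{half} implies $|\Delta^2-cs|\leq8\epsilon_j$, and hence $\big||\Delta|-\sqrt{cs}\big|\leq8\epsilon_j/|\Delta|$. The density of $\sqrt s$ is bounded for each $m\geq1$. So the probability is at most $C\epsilon_j(1+1/|\Delta|)$, and this bound is trivial if $\epsilon_j>1/4$. Next, $\|\nabla\log M_S\|\leq1$, so two applications of the Cauchy--Schwarz inequality give
$$\int\epsilon_j^2M\,dx\ \leq\ \Delta^2e^{|\Delta|}\int_S\frac{\|\nabla M_S\|^2}{M_S}
\ \leq\ \Delta^2e^{|\Delta|}\,\mathcal I(g),\qquad
\mathcal I(g):=\int_S\frac{\|\nabla g\|^2}{g}.$$
Thus $W\leq C'\mathcal I(g)$, where $C'$ does not depend on $g$.

Finally, for integers $N\geq2$, take $g_N(y)=(1+\|y\|^2)^{-1/N}e^{-\eta\|y\|}$ with $\eta=e^{-N^2}$. Then $\|\nabla g_N\|\leq g_N$ and
$$\mathcal I(g_N)\leq\frac8{N^2}\int_S(1+\|y\|^2)^{-1-1/N}dy+2\eta^2\int_Sg_N(y)\,dy .$$
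The right-hand side is at most $8\pi/N^2+4\eta$ if $r=1$, and at most $8\pi/N+4\pi\eta^{2/N}$ if $r=2$. In both cases it tends to zero, while $M_S\to1$ pointwise. By Fatou's lemma, $\int|\phi_j-\phi_j^0|\,|H|\,\sn_\perp\chi=0$ for each $j$. Since $H\neq0$ almost everywhere, the theorem follows. \qed

\section{Proof of Theorem~\ref{t4}}\label{S5}

Most targets receive a shift that is obtained by gradient descent on a smoothed version of the observed total length. Descent cannot increase that length, so these targets lose at most a small smoothing error. The remaining targets, a vanishing fraction, are grouped in triples and pay for this error by Theorem~\ref{t1}. Descent is switched off when the data are so large that the triples may not save enough.

The construction depends on an integer $\nu\geq10$. Put $v_i=\hat\theta_i/\hat\sigma=u_i'v$ and
$$\Lambda(\xi)=\frac1p\sum_{i=1}^p\log\big(1+(u_i'\xi)^2\big).$$

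\subsection{The triples}

For each $j$, at most $4\zeta_pp$ indices $i$ have $|u_i'u_j|>1/4$. So, for large $p$, we can greedily choose $N=\lceil p/\nu\rceil$ disjoint triples within which $|u_i'u_j|\leq1/4$ for $i\ne j$. Let $\cA$ be the set of remaining indices; then $|\cA|\geq p/2$ for large $p$.

Apply the rule \eqref{JS} to each triple separately, with unit weights and $a=1/4$. The Gram matrix $R$ of a triple has smallest eigenvalue at least $1/2$. Hence $Q=\|R^{-1}(v_i)_i\|^2\leq4\sum_iv_i^2$, where $i$ runs over the triple. The lower bound in \eqref{bracket} is at least one for every $m$. By \eqref{sum}, there are $b$ and $c_0\in(0,1)$, depending only on $\alpha$, such that the triple saves at least $c_0\hat\sigma/\prod_i(1+v_i^2)$. By Jensen's inequality, all triples together save at least
\begin{equation}\label{save}
c_0\hat\sigma Ne^{-p\Lambda(v)/N}\ \geq\ c_0\hat\sigma\,\frac p\nu\,e^{-\nu\Lambda(v)} .
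\end{equation}
We set
\begin{equation}\label{delta}
\delta=\frac{c_0}{5\nu}\,e^{-\nu(\nu+2)} .
\end{equation}

\subsection{The remaining targets}

Fix a smooth probability density $K$ supported in $[-1,1]$, and let $K_\delta=K(\cdot/\delta)/\delta$. For $y\in\R^{\cA}$, define
$$f_y=\frac1{|\cA|}\sum_{i\in\cA}K_\delta(\cdot-y_i),\qquad
J_y(\theta,t)=\int_{\theta+t-h(t)-2\delta}^{\theta+t+h(t)+2\delta}f_y,\qquad
V_y=-\frac{\partial J_y}{\partial t}.$$
Note that $|V_y|\leq2\sup K/\delta$. For $0\leq\lambda\leq\nu$, let $t_y(\theta,\lambda)$ solve
$$\frac{dt}{d\lambda}=V_y(\theta,t),\qquad t=0\ \text{ at }\lambda=0 .$$
For the second sequence of procedures, put $\Psi_y=t_y$. For the first, put
\begin{equation}\label{env}
\Psi_y(\theta,\lambda)=\inf_{e\geq0}\Big\{t_y(\theta+e,\lambda)^++\frac e8\Big\}
-\inf_{e\geq0}\Big\{t_y(\theta-e,\lambda)^-+\frac e8\Big\},
\end{equation}
where $t^\pm=\max(\pm t,0)$. In both cases $\Psi_y(\theta,\lambda)$ lies between $0$ and $t_y(\theta,\lambda)$. A solution of a scalar autonomous equation is monotone, and $J_y$ does not increase along it. Therefore
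\begin{equation}\label{descent}
J_y\big(\theta,\Psi_y(\theta,\lambda)\big)\leq J_y(\theta,t)
\quad\text{for all $t$ between $0$ and $\Psi_y(\theta,\lambda)$.}
\end{equation}

When a vector $\xi\in\R^d$ appears as a subscript, it stands for $(u_i'\xi)_{i\in\cA}$. The shift rule for $j\in\cA$ is
$$\psi_j(\xi)=\Psi_\xi\big(u_j'\xi,\lambda(\xi)\big),\qquad
\lambda(\xi)=\nu\min\big\{1,(\nu+1-\Lambda(\xi))^+\big\}.$$
Finally, write $\Psi^*(\theta)=\Psi_v(\theta,\lambda(v))$ and
$$\Gamma=\int\big[J_v(\theta,0)-J_v(\theta,\Psi^*(\theta))\big]\,d\theta .$$
The integrand is nonnegative by \eqref{descent}. The next two propositions are proved in Appendices~\ref{AB} and~\ref{AC}.

\begin{proposition}\label{finite}
Suppose that $\zeta_p$ is below a positive threshold that depends only on $\nu$ and $\alpha$. Then the following hold for every $(x,s)$. The sets $C_j$, $j\in\cA$, are compact, and they are intervals if \eqref{env} is used. They equal $C_j^0$ if $\Lambda(v)>\nu+2$. Moreover,
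\begin{equation}\label{avg}
\frac1{|\cA|}\sum_{j\in\cA}\frac{|C_j|}{\hat\sigma}\ \leq\ 2k+4\delta-\Gamma .
\end{equation}
\end{proposition}

\begin{proposition}\label{limit}
Let $\nu=\nu_p\to\infty$ sufficiently slowly, at a rate that depends only on $\alpha$ and the sequence $\zeta_p$. Under the conditions stated for \eqref{t4.1},
$$\Gamma\geq2z-L(G)-o_P(1).$$
\end{proposition}

\subsection{Conclusion}

Choose $\nu_p\to\infty$ so slowly that both propositions apply. Part (i) of the theorem is Lemma~\ref{exact}.

For (ii), suppose first that $\Lambda(v)>\nu+2$. Then the targets in $\cA$ lose nothing, and the triples save a positive amount. If $\Lambda(v)\leq\nu+2$, the targets in $\cA$ lose at most $4\delta p\hat\sigma$ by \eqref{avg}, and the triples save at least $5\delta p\hat\sigma$ by \eqref{save} and \eqref{delta}.

The triples contribute at most $6kN/p\to0$ to $(p\hat\sigma)^{-1}\sum_j|C_j|$. Since $k\to z$ and $\delta\to0$, \eqref{avg} and Proposition~\ref{limit} show that this average is at most $L(G)+o_P(1)$. It is bounded by $2k$, and $\hat\sigma/\sigma\to1$ in mean. This gives \eqref{t4.1}. \qed

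\appendix

\section{Proof of Proposition~\ref{expand}}\label{AA}

Drop the index $j$, and write $t(T)=\psi(\xi(T))$. Constants in $O(\cdot)$ depend only on $\alpha$ and $a$, and $b_0$ is increased as needed.

Because $\omega_j\geq1$, we have $q^2\leq\sum_i\omega_i(u_i'Bu)^2=q$, so that $q\leq1$. The Cauchy--Schwarz inequality then gives $w^2\leq D$ and $\sup|\psi|\leq a/(2\sqrt b)$. By \eqref{range}, for $b>a^2$ only values $|T|<k+1$ can be accepted, and we restrict attention to $|T|\leq k+1$.

By \eqref{xiT},
$$t(T)=\frac{a\gamma\,(w+Tq)}{E+F},\qquad E=b\gamma^2+Q,\qquad F=2Tw+T^2q .$$
The functions $\gamma$, $1/\gamma$, $\gamma'$ and $\gamma''$ are $O(1)$. Thus $E$ and its first two derivatives are $O(D)$, and $1/E=O(1/D)$. Also, $F$ and its first two derivatives are $O(D^{1/2})$, so $E+F\geq E/2$ for large $b$. It follows that $t$, $t'$ and $t''$ are $O(D^{-1/2})$. With $t_0=a\gamma w/E$, the difference
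$$t-t_0=\frac{a\gamma\,(TqE-wF)}{E(E+F)}$$
and its derivative are $O(1/D)$. The function $t_0$ is even, and with $\tau=aw/D$,
\begin{equation}\label{t0}
t_0(k)=\tau,\qquad t_0'(k)=\tau\,\frac{k}{m+k^2}\Big(1-\frac{2b}D\Big).
\end{equation}
Moreover, since $\gamma(\pm k)=1$,
\begin{equation}\label{diff}
t(k)-t(-k)=a\,\frac{2kq(D+k^2q)-4kw^2}{(D+k^2q)^2-4k^2w^2}
=2ka\Big(\frac qD-\frac{2w^2}{D^2}\Big)+O(D^{-2}).
\end{equation}

For large $b$, the two functions $T+t(T)\mp h(t(T))$ have derivative at least $1-2|t'|>0$. They are negative at $-k-1$ and positive at $k+1$. Let $T_\pm$ be their zeros. The accepted values of $T$ form the interval $[T_-,T_+]$, and by Taylor's formula for $h$,
$$T_\pm=\pm k-t(T_\pm)\pm\tfrac12h''(0)\,t(T_\pm)^2+O(D^{-3/2}).$$
This shows first that $T_\pm\mp k=O(D^{-1/2})$. Hence $t(T_\pm)=\tau+O(1/D)$, and so $T_\pm\mp k=-\tau+O(1/D)$. Expanding $t$ around $\pm k$ now gives
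$$t(T_\pm)=t(\pm k)\mp\tau\,t_0'(k)+O(D^{-3/2}).$$
Therefore
$$T_+-T_-=2k-\{t(k)-t(-k)\}+2\tau\,t_0'(k)+h''(0)\tau^2+O(D^{-3/2}).$$
Inserting \eqref{hprime}, \eqref{t0} and \eqref{diff} yields \eqref{exp1}. \qed

\section{Proof of Proposition~\ref{finite}}\label{AB}

Here and in Appendix~\ref{AC}, $C_\nu$ denotes constants that depend only on $\nu$ and $\alpha$, and $\zeta=\zeta_p$.

\emph{Stability.} We have $|\Psi_y|\leq|t_y|\leq C_\nu$, and $\Psi_y(\theta,\lambda)$ depends on $(y,\theta)$ only through the differences $y_i-\theta$. Suppose that
$$\bar y_i-\bar\theta=\kappa\,(y_i-\theta)+e_i\quad(i\in\cA),\qquad|\kappa-1|\leq1/2 .$$
We claim that
\begin{equation}\label{stable}
|\Psi_{\bar y}(\bar\theta,\bar\lambda)-\Psi_y(\theta,\lambda)|
\leq C_\nu\Big(|\kappa-1|+\frac1{|\cA|}\sum_{i\in\cA}|e_i|+|\bar\lambda-\lambda|\Big).
\end{equation}
We may take $\theta=\bar\theta=0$. The infima in \eqref{env} can be restricted to $e\leq C_\nu$. For $|e|,|t|\leq C_\nu$, the field $V_y(e,t)$ is the average over $i$ of one function of $(y_i,e,t)$. This function is $C_\nu$-Lipschitz in $y_i$ and in $t$, and it vanishes for $|y_i|>C_\nu$. So $|V_{\bar y}-V_y|$ is bounded on this range by the right-hand side of \eqref{stable}. Gronwall's inequality and the bound on $|V_y|$ give the same bound for $|t_{\bar y}(e,\bar\lambda)-t_y(e,\lambda)|$, and \eqref{stable} follows.

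In the same way, the bounds on the derivatives of $\log(1+y^2)$ with respect to $y$ and $\log|y|$ give
\begin{equation}\label{stableL}
|\Lambda(\kappa\xi+eu_j)-\Lambda(\xi)|\leq2|\log\kappa|+|e|\zeta .
\end{equation}
Also, $\lambda(\xi)$ is a $\nu$-Lipschitz function of $\Lambda(\xi)$.

\emph{Length.} Fix $j\in\cA$. By \eqref{range}, we may restrict $T$ to an interval $|T|\leq C_\nu$ that contains all accepted values in its interior. On it, $|\gamma-1|$ and $|\gamma'|$ are at most $C_\nu/m$. Since $\psi_j$ is continuous, $C_j$ is compact. If $\Lambda(v)>\nu+2$ and $\zeta$ is small, then \eqref{stableL} gives $\lambda(\xi(T))=0$ on this interval, so that $C_j=C_j^0$.

In general, put $\vartheta=\theta/\hat\sigma=v_j+T$. By \eqref{xiT},
\begin{equation}\label{differences}
u_i'\xi(T)-u_j'\xi(T)=\frac{v_i-\vartheta+T\,u_i'u_j}{\gamma(T)} .
\end{equation}
So \eqref{stable} and \eqref{stableL} show that
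$$|\psi_j(\xi(T))-\Psi^*(\vartheta)|\leq C_\nu\zeta\leq\delta/2$$
for small $\zeta$. Now $\theta\in C_j$ means that $v_j-\vartheta\in I(\psi_j(\xi(T)))$. In that case $v_j$ is within $\delta$ of $\vartheta+I(\Psi^*(\vartheta))$. The whole mass of $K_\delta(\cdot-v_j)$ then lies in the range of integration that defines $J_v(\vartheta,\Psi^*(\vartheta))$. Hence
$$\frac1{|\cA|}\sum_{j\in\cA}1\{\hat\sigma\vartheta\in C_j\}\ \leq\ J_v(\vartheta,\Psi^*(\vartheta)).$$
Integrating over $\vartheta$, and using $\int J_v(\vartheta,0)\,d\vartheta=2k+4\delta$, we obtain \eqref{avg}.

\emph{Intervals.} Suppose that \eqref{env} is used. When $\theta$ increases by $e>0$, the first infimum decreases by at most $e/8$ and the second increases by at most $e/8$. Thus
\begin{equation}\label{slope}
\Psi_y(\theta+e,\lambda)\geq\Psi_y(\theta,\lambda)-e/4 .
\end{equation}
Let $T$ and $T+e$ lie in the interval above. Write $\xi=\xi(T)$, $\gamma=\gamma(T)$ and $\bar\gamma=\gamma(T+e)$. Then $\xi(T+e)=(\gamma/\bar\gamma)\xi+eu_j/\bar\gamma$, and the differences \eqref{differences} at $T+e$ equal
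$$\frac\gamma{\bar\gamma}\Big(u_i'\xi-u_j'\xi-\frac e\gamma\Big)+\frac{e\,u_i'u_j}{\bar\gamma}.$$
Since $|\gamma/\bar\gamma-1|\leq C_\nu e/m$, relations \eqref{stable}, \eqref{stableL} and \eqref{slope} give
$$\psi_j(\xi(T+e))\ \geq\ \Psi_\xi\big(u_j'\xi+e/\gamma,\lambda(\xi)\big)-C_\nu\zeta e\ \geq\ \psi_j(\xi)-e/3$$
for small $\zeta$. The maps $t\mapsto t\pm h(t)$ are increasing and $2$-Lipschitz. So both functions $T+\psi_j\pm h(\psi_j)$ are strictly increasing in $T$, and $C_j$ is an interval. \qed

\section{Proofs of Propositions~\ref{lower} and~\ref{limit}}\label{AC}

By scaling, we take $\sigma=1$. Both proofs use the likelihood ratio
$$\ell_\theta(y)=\frac{f_G(\theta+y)}{\sn(y)}=\int e^{y(\eta-\theta)-(\eta-\theta)^2/2}\,dG(\eta).$$
It is convex in $y$, and strictly so unless $G$ is the point mass at $\theta$.

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix the component of $\mu$ orthogonal to $u_j$, and let $\theta_j\sim G$. The expected length is $\int E[\phi_j(x,s,\theta)]\,d\theta$. For each $\theta$, the function $\phi_j(\cdot,\cdot,\theta)$ has mean at least $1-\alpha$ when $\theta_j=\theta$. The likelihood ratio of the mixture to that law is $\ell_\theta(\hat\theta_j-\theta)$. By the Neyman--Pearson lemma and convexity, $E[\phi_j(x,s,\theta)]$ is smallest when $\phi_j$ is the indicator that $\hat\theta_j-\theta$ lies in a suitable interval or half-line of standard normal probability $1-\alpha$. Half-lines are limits of $I_\infty(t)$ as $t\to\pm\infty$. So the expected length is at least $L(G)$.

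For the second claim, condition on the other coordinates. For the first, take $G$ to be a point mass and note that $L$ is translation invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
Only finitely many constants $C_\nu$ occur below, and we let $\nu\to\infty$ so slowly that $C_\nu\zeta^{1/2}\to0$ for all of them.

\emph{Step 1: convergence of the objective.} We have $\hat\sigma=1+O_P(m^{-1/2})$ and $\log(1+\hat\theta_i^2)\leq\log(1+\theta_i^2)+|\hat\theta_i-\theta_i|$. So the moment condition gives $\Lambda(v)=O_P(1)$, and $\lambda(v)=\nu$ with probability tending to one.

Let $f^\circ=|\cA|^{-1}\sum_{i\in\cA}K_\delta(\cdot-\hat\theta_i)$. On any fixed compact set, $\sup|f_v-f^\circ|=O_P(C_\nu m^{-1/2})$. If two normal variables have unit variance and correlation $\rho$, then $1$-Lipschitz functions of them have covariance at most $|\rho|$ in absolute value, by Gaussian interpolation. So $f^\circ$ and its derivative have variance at most $C_\nu\zeta$ at each point. On a compact interval, $\sup g^2$ is bounded by a multiple of $\int(g^2+g'^2)$. It follows that $f^\circ-Ef^\circ\to0$ locally uniformly in probability. Finally, $Ef^\circ\to f_G$ locally uniformly, because $\delta\to0$, $|\cA|/p\to1$ and $G_p\to G$.

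Thus $f_v\to f_G$ locally uniformly in probability. By the subsequence criterion, we may argue along a deterministic sequence of data for which this convergence holds and $\lambda(v)=\nu$. Then $J_v\to J_G$ and $V_v\to V_G:=-\partial J_G/\partial t$ locally uniformly in $(\theta,t)$.

\emph{Step 2: the limiting objective is unimodal.} In this step and the next, $h$ is the half-width of $I_\infty(t)$. We have
\begin{align}
V_G(\theta,t)&=(1-h')f_G(\theta+t-h)-(1+h')f_G(\theta+t+h)\label{VG}\\
&=c(t)\{\ell_\theta(t-h)-\ell_\theta(t+h)\},\nonumber
\end{align}
where $c(t)=(1-h')\,\sn(t-h)=(1+h')\,\sn(t+h)>0$. So $-V_G$ has the sign of the slope of the chord of $\ell_\theta$ over $I_\infty(t)$. By convexity, this slope is nondecreasing in $t$.

\emph{Step 3: descent reaches the infimum.} Fix $\theta$. We show that
\begin{equation}\label{reach}
\limsup_{p\to\infty}J_v(\theta,\Psi^*(\theta))\leq\inf_tJ_G(\theta,t).
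\end{equation}
If $V_G(\theta,0)=0$, the infimum is attained at $t=0$ by Step 2, and \eqref{reach} follows from \eqref{descent}. By symmetry, it remains to treat the case $V_G(\theta,0)>0$. Then $\{t\geq0:V_G(\theta,t)>0\}=[0,t_*)$ for some $t_*\in(0,\infty]$, and $J_G(\theta,t)$ decreases to its infimum as $t\uparrow t_*$.

Fix $t_1\in(0,t_*)$. For large $p$, the field $V_v(\theta,\cdot)$ exceeds a fixed positive constant on $[0,t_1]$. Since $\nu\to\infty$, we eventually have $t_v(\theta,\nu)\geq t_1$. For the second sequence of procedures, this says that $\Psi^*(\theta)\geq t_1$.

For the first sequence, $f_G$ is assumed log-concave. Then $f_G(\theta+t-h)/f_G(\theta+t+h)$ is nondecreasing in $\theta$. By \eqref{VG}, $V_G$ is therefore positive on the compact rectangle $[\theta,\theta+8t_1]\times[0,t_1]$. So eventually $t_v(\theta+e,\nu)\geq t_1$ for all $e\in[0,8t_1]$, and \eqref{env} again gives $\Psi^*(\theta)\geq t_1$.

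In both cases \eqref{descent} yields $J_v(\theta,\Psi^*(\theta))\leq J_v(\theta,t_1)\to J_G(\theta,t_1)$. Letting $t_1\uparrow t_*$ proves \eqref{reach}.

The integrand of $\Gamma$ is nonnegative, so \eqref{reach} and Fatou's lemma give
$$\liminf_{p\to\infty}\Gamma\ \geq\ \int\Big[J_G(\theta,0)-\inf_tJ_G(\theta,t)\Big]d\theta\ =\ 2z-L(G).$$
This completes the proof.
\end{proof}

\end{document}
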